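\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Es}{Es}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\hphi}{\widehat{\phi}}

\title{Optimal product approximations for uniform spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how closely the uniform spanning tree of a graph can be coupled with its random $1$-out subgraph. For a connected simple graph with $n$ vertices and minimum degree $k$, the expected number of differing edges can be made at most $\frac nk(\log k+O(1))$. This improves the bound $O(n\log(k)/\sqrt{k})$ of M\'esz\'aros and Peled, and it is best possible, including the leading constant. For each such graph, the optimum equals twice the expected number of components of the $1$-out subgraph, up to an error $O(n/k)$.

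We also show that for every connected weighted graph, with no assumption on the degrees, the optimum is at most a universal constant times the expected number of components.
\end{abstract}

\section{Introduction}

\subsection{Graphs of large minimum degree}

Let $G=(V,E)$ be a finite simple connected graph on $n\geq2$ vertices, and let $T$ be its uniform spanning tree. A much simpler random subgraph is obtained by letting the vertices $x\in V$ pick independent uniform neighbors $R(x)$ and keeping the edges $xR(x)$. This is the $1$-out graph $G^{1o}$. We identify spanning subgraphs with their edge sets, and study the Wasserstein distance
\[
\cW(G)=\min\E\,|T\,\Delta\, G^{1o}|,
\]
where the minimum is taken over all couplings of $T$ and $G^{1o}$.

For the complete graph, bijections give a good coupling. One cuts each cycle of a random mapping once and concatenates the resulting paths, as in the bijections of Joyal~\cite{Joyal} and of E\u{g}ecio\u{g}lu and Remmel~\cite{ER}. This changes $O(\log n)$ edges; see Chapuy and Perarnau~\cite[Section~2.2]{CP}. For general graphs, M\'esz\'aros and Peled~\cite[Theorem~1]{MP} proved that minimum degree $k$ implies
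\[
\cW(G)=O\left(\frac{n\log k}{\sqrt k}\right).
\]
To our knowledge, this was the best known bound.

There is a simple obstruction to a close coupling. Each component of $G^{1o}$ contains exactly one directed cycle of $R$, and to obtain a tree one has to break the cycles and join the components. Let $\kappa(G)$ be the expected number of components of $G^{1o}$. Our main result says that this obstruction accounts for the whole distance, up to $O(n/k)$. Logarithms are natural, and all implied constants in this paper are universal.

\begin{theorem}\label{thm:sharp}
Let $G$ be a finite simple connected graph on $n$ vertices with minimum degree at least $k\geq2$. Then
\[
\cW(G)=2\kappa(G)+O\left(\frac nk\right)
\qquad\text{and}\qquad
\frac{\cW(G)}{n}\leq\frac{\log k+O(1)}{k}.
\]
Conversely, for all integers $n>k\geq2$ there is such a graph with
$\cW(G)\geq\lfloor\frac n{k+1}\rfloor\log k-O(\frac nk)$.
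\end{theorem}

Thus, when $k+1$ divides $n$, the largest possible value of $\cW(G)/n$ is $(\log k+O(1))/k$. The neighborhood estimate~\cite[Theorem~2]{MP} uses the coupling only through its expected number of differing edges, so $\log k/\sqrt k$ may be replaced by $\log k/k$ there as well. We do not treat the more general determinantal processes of~\cite{MP}.

\subsection{Arbitrary weighted graphs}

Now give the edges positive weights $w(e)$, and put $w(xy)=0$ if $xy$ is not an edge. Let
\[
d(x)=\sum_{y\in V}w(xy),\qquad P(x,y)=\frac{w(xy)}{d(x)}.
\]
The weight $w(\xi)$ of an edge set $\xi$ is the product of the weights of its edges, and $\tau(G)$ is the total weight of the spanning trees. We choose $T$ with probability proportional to its weight, and $R(x)$ according to $P(x,\cdot)$. The local statistics of these two weighted models were compared by K\'usz~\cite[Remark~2.13]{Kusz}. The quantities $\cW(G)$ and $\kappa(G)$ are defined as before. Up to a constant factor, the relation between them needs no hypothesis on $G$.

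\begin{theorem}\label{thm:general}
For every finite simple connected weighted graph $G$ with at least two vertices,
\[
\kappa(G)-1\leq\cW(G)\leq O(\kappa(G)).
\]
\end{theorem}

The argument in~\cite{MP} fixes a vertex $v_0$ and considers
\[
\mathcal D=\log\frac{\prod_{x\neq v_0}d(x)}{\tau(G)},
\]
the relative entropy of the tree oriented towards $v_0$ with respect to $(R(x))_{x\neq v_0}$. Marton's inequality~\cite{Marton} gives $\cW(G)\leq1+2\sqrt{n\mathcal D}$, and $\mathcal D$ is estimated by a theorem of Kostochka~\cite{Kostochka}. Our improvement rests on the fact that, for spanning trees and forests, the distance is at most linear in the relative entropy.

\begin{theorem}\label{thm:entropy}
For every graph $G$ as in Theorem~\ref{thm:general} and every $v_0\in V$, we have $\cW(G)\leq1+4\mathcal D$.
\end{theorem}

The same proof identifies the graphs for which a product approximation is possible. Let
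\[
\sigma=\Tr P^2=2\sum_{xy\in E}\frac{w(xy)^2}{d(x)d(y)}.
\]

\begin{corollary}\label{cor:sigma}
We have $\sigma/2-1\leq\cW(G)\leq4\sigma\log(en/\sigma)$. In particular, along a sequence of weighted graphs with $n\to\infty$, we have $\cW(G)=o(n)$ if and only if $\sigma=o(n)$.
\end{corollary}

Under the assumptions of Theorem~\ref{thm:sharp} we have $\sigma\leq n/k$, so the corollary already gives $\cW(G)\leq4n(1+\log k)/k$.

Our couplings are obtained by duality. We interpolate between $G^{1o}$ and $T$ through the spanning forests generated by a killed random walk, a family studied by Avena and Gaudilli\`ere~\cite{AG}, among others. The derivative of the mean of a Lipschitz function along this interpolation is a sum over forests with two components. We control it with Lyons's domination theorem for determinantal measures~\cite{Lyons}.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:entropy} introduces the interpolation and proves Theorem~\ref{thm:entropy} and Corollary~\ref{cor:sigma}. Theorem~\ref{thm:general} is deduced in Section~\ref{sec:general}. Section~\ref{sec:sharp} contains the finer analysis needed for Theorem~\ref{thm:sharp}.

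\section{Preliminaries}\label{sec:prelim}

We write $\xi+e$ for $\xi\cup\{e\}$ and $\xi-e$ for $\xi\setminus\{e\}$. Sums over pairs of vertices run over ordered pairs.

\subsection{Lipschitz functions and determinantal measures}

We call a real function on edge sets \emph{Lipschitz} if adding one edge changes its value by at most $1$. By Kantorovich duality,
\begin{equation}\label{eq:duality}
\cW(G)=\sup\big\{|\E\phi(T)-\E\phi(G^{1o})|\,:\,\phi\text{ is Lipschitz}\big\}.
\end{equation}

Let $H\subset\mathbb R^E$ be a subspace of dimension $r$, and take a matrix whose columns form an orthonormal basis of $H$. The determinantal measure $\PP^H$ gives each $r$-element subset of $E$ the square of the corresponding $r\times r$ minor. We write $\E^H$ for its expectation.

\begin{lemma}[Lyons {\cite[Theorem~6.2]{Lyons}}]\label{lem:Lyons}
If $H'\subset H$, then $\xi'\sim\PP^{H'}$ and $\xi\sim\PP^H$ can be coupled so that $\xi'\subset\xi$. Consequently, $|\E^H\phi-\E^{H'}\phi|\leq\dim H-\dim H'$ for every Lipschitz $\phi$.
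\end{lemma}

After orienting the edges arbitrarily, we identify an antisymmetric function $\theta$ on directed edges with the vector $(\sqrt{w(e)}\,\theta(e))_e$. Thus $\|\theta\|^2=\sum_ew(e)\theta(e)^2$. The gradient of a function $h$ on the vertices is $\nabla h(x,y)=h(x)-h(y)$.

Let $W$ be a nonempty set of vertices of a connected weighted graph. A \emph{forest rooted at $W$} is a spanning forest with exactly one vertex of $W$ in each component. The random forest rooted at $W$ is chosen with probability proportional to its weight. By the theorem of Burton and Pemantle~\cite{BP}, applied with $W$ contracted to a point, its law is $\PP^H$ for $H=\{\nabla h:h|_W=0\}$. See also~\cite[Chapter~4]{LP}.

\subsection{The killed random walk}

Let $q=(q_x)\in(0,1)^V$, let $Q$ be the diagonal matrix with entries $q_x$, and put $\hd(x)=d(x)/(1-q_x)$. Form $\hG$ from $G$ by adding a vertex $\rho$ and edges $x\rho$ of weight $w(x\rho)=q_x\hd(x)$ for all $x\in V$. By \emph{the walk} we mean the weighted random walk on $\hG$, stopped at $\rho$. Its transition matrix on $V$ and its Green function are
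\[
K=(I-Q)P,\qquad \Gamma=(I-K)^{-1}=\sum_{j\geq0}K^j.
\]
Functions on $V$ are extended by $0$ at $\rho$. We use the inner product $\langle g,h\rangle=\sum_x\hd(x)g(x)h(x)$, for which $K$ is self-adjoint with spectrum in $(-1,1)$. The inner product of $\nabla g$ and $\nabla h$ on $\hG$ is
\[
\cE(g,h)=\langle g,(I-K)h\rangle.
\]
Keeping only the edges at $\rho$ shows that
\begin{equation}\label{eq:Q}
\langle h,Qh\rangle\leq\langle h,(I-K)h\rangle.
\end{equation}

Let $\hT$ be the weighted random spanning tree of $\hG$, rooted at $\rho$. For $x\in V$, let $p(x)$ be its parent, and let $A_x$ be its set of descendants, including $x$. Put $U=\{x:p(x)=\rho\}$.

Wilson's algorithm~\cite{Wilson} samples the random forest of $\hG$ rooted at a set $W\ni\rho$. It goes through the vertices in any order, runs the walk from the current vertex until it hits $W$ or an earlier branch, and adds the loop erasure as a new branch. If the steps of the walks are read from independent stacks placed at the vertices, the output depends only on the stacks and not on the order.

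\subsection{Forests with two components}

The letter $F$ always denotes a spanning forest of $\hG$ with two components, and $A=A(F)\subset V$ is the vertex set of the component not containing $\rho$. Let $m(F)=w(F)/\tau(\hG)$. In sums over $y\notin A$, the value $y=\rho$ is included. Deleting the edge $xp(x)$ from a tree shows that, for every function $f$,
\begin{equation}\label{eq:cut}
\sum_Fm(F)\sum_{x\in A,\,y\notin A}w(xy)f(F,x,y)=\E\sum_{x\in V}f\big(\hT-xp(x),x,p(x)\big).
\end{equation}

Part (a) of the next lemma is known; see Kassel, Kenyon and Wu~\cite[Theorem~3]{KKW}.

\begin{lemma}\label{lem:two}
Let $M$ be a $V\times V$ matrix, and let $\psi$ be a Lipschitz function on edge sets of $\hG$ with $\E\psi(\hT)=0$.
\begin{enumerate}[(a)]
\item We have $\sum_Fm(F)\langle\one_A,M\one_A\rangle=\Tr(M\Gamma)$.
\item If $M$ is self-adjoint and positive semidefinite, then $\big|\sum_Fm(F)\psi(F)\langle\one_A,M\one_A\rangle\big|\leq\Tr(M\Gamma)$.
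\item We have $\sum_Fm(F)\sum_{x\in A,\,y\notin A}w(xy)\big(M\one_A(x)-M\one_A(y)\big)\psi(F+xy)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\neq b\in\mathbb R^V$. Choose an $\cE$-orthonormal basis $h_1,\dots,h_n$ of $\mathbb R^V$ with $h_n=\Gamma b/\langle b,\Gamma b\rangle^{1/2}$. Then
\begin{equation}\label{eq:hn}
\cE(g,h_n)=\frac{\langle b,g\rangle}{\langle b,\Gamma b\rangle^{1/2}}\qquad\text{for all }g\in\mathbb R^V.
\end{equation}
Let $H$ be the span of $\nabla h_1,\dots,\nabla h_n$, so that $\hT\sim\PP^H$, and let $H_b$ be the span of $\nabla h_1,\dots,\nabla h_{n-1}$. Gradients sum to zero around cycles, so $\PP^{H_b}$ is supported on forests with two components.

Given such a forest $F$, choose $e$ so that $F+e$ is a tree. The matrix with columns $\nabla h_1,\dots,\nabla h_n$ and rows indexed by $F+e$ has squared determinant $m(F)w(e)$. Replacing its last column by $\nabla\one_A$ multiplies the determinant by $\cE(\one_A,h_n)$. The new column has the entry $\pm\sqrt{w(e)}$ at $e$ and vanishes on $F$. Expanding along it, we get
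\[
\PP^{H_b}(F)=m(F)\,\frac{\langle b,\one_A\rangle^2}{\langle b,\Gamma b\rangle}.
\]
These probabilities sum to $1$ for every $b$. Hence the self-adjoint operator $b\mapsto\sum_Fm(F)\langle\one_A,b\rangle\one_A$ equals $\Gamma$, which gives (a). By Lemma~\ref{lem:Lyons}, $|\E^{H_b}\psi|\leq1$. This is (b) for matrices of rank one, and the general case follows by spectral decomposition.

For (c), telescoping along the path to $\rho$ gives
\begin{equation}\label{eq:telescope}
h=\sum_{x\in V}\big(h(x)-h(p(x))\big)\one_{A_x}\qquad\text{for all }h\in\mathbb R^V.
\end{equation}
So $(\one_{A_x})_{x\in V}$ is a basis, and computing the trace in it gives $\sum_x\big(M\one_{A_x}(x)-M\one_{A_x}(p(x))\big)=\Tr M$ for every tree. By~\eqref{eq:cut}, the sum in (c) equals $\Tr M\cdot\E\psi(\hT)=0$.
\end{proof}

Taking for $M$ the projection onto one coordinate in (a), we obtain
\begin{equation}\label{eq:onepoint}
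\hd(x)\sum_{F\,:\,x\in A}m(F)=\Gamma(x,x).
\end{equation}

\subsection{Cycles of the random mapping}

Let $\kappa_\ell$ be the expected number of directed cycles of $R$ of length $\ell$. Then $\kappa=\kappa(G)=\sum_{\ell\geq2}\kappa_\ell$ and $\kappa_2=\sigma/2$.

\begin{lemma}\label{lem:lower}
We have $\cW(G)\geq2\kappa-\sigma/2-1\geq\kappa-1\geq\sigma/2-1$.
\end{lemma}
\begin{proof}
Suppose that $R$ has $c$ cycles, $c_2$ of which have length $2$. Then $G^{1o}$ has $n-c_2$ edges, and a tree shares at most $n-c$ of them. So $|T\Delta G^{1o}|\geq(n-1)+(n-c_2)-2(n-c)=2c-c_2-1$.
\end{proof}

Since $P(x,x)=0$ and $P$ is reversible, the spectral theorem gives $P^j(x,x)\leq P^2(x,x)$ for all $j\geq1$. In particular, $\Tr P^j\leq\sigma$, and for a number $0<q<1$,
\begin{equation}\label{eq:logdet}
-\log\det\big(I-(1-q)P\big)=\sum_{j\geq2}\frac{(1-q)^j}{j}\Tr P^j\leq\sigma\log\frac1q.
\end{equation}

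\begin{lemma}\label{lem:walks}
Let $P_W$ be the principal submatrix of $P$ indexed by $W\subset V$. For $\ell\geq2$,
\[
\Tr (P_W)^\ell\leq\ell\kappa_\ell+\frac{\ell^2}2\sum_{x\in W}P^2(x,x)^2.
\]
\end{lemma}
\begin{proof}
The trace is the total weight of the closed walks $x_0,\dots,x_\ell=x_0$ in $W$. Those with $x_0,\dots,x_{\ell-1}$ distinct contribute at most $\ell\kappa_\ell$. For $0\leq i<j<\ell$, those with $x_i=x_j=x$ contribute at most $P^{j-i}(x,x)P^{\ell-j+i}(x,x)\leq P^2(x,x)^2$.
\end{proof}

\section{A linear entropy bound -- Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}

\subsection{Constructing the interpolation}

Fix a Lipschitz function $\phi$ on the subsets of $E$. For an edge set $\xi$ of $\hG$, define
\[
\hphi(\xi)=\E\,\phi\big((\xi\cap E)\cup\{xR(x):x\rho\in\xi\}\big).
\]
In words, each edge $x\rho$ is replaced by an independent random edge of $G$ at $x$. The function $\hphi$ is Lipschitz and does not depend on $q$. Set
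\[
\Phi(q)=\E\hphi(\hT),\qquad\psi=\hphi-\Phi(q),\qquad
D(q)=\sum_Fm(F)\sum_{x,y\in A}w(xy)\psi(F+xy).
\]
Lemma~\ref{lem:two} applies to this $\psi$.

\begin{lemma}\label{lem:derivative}
For $0<t\leq1$, define $q^t$ by $1-q^t_x=t(1-q_x)$. Then
\[
\lim_{t\to0}\Phi(q^t)=\E\phi(G^{1o})\qquad\text{and}\qquad t\,\frac{d}{dt}\Phi(q^t)=-D(q^t).
\]
\end{lemma}
\begin{proof}
In this proof $\hG$ is formed with $q^t$. Mark each vertex $x$ with probability $q^t_x$, independently of the other marks and of $R$. Let $x$ point to $\rho$ if it is marked, and to $R(x)$ otherwise. The pointers are independent, and $x$ points to $y\in V\cup\{\rho\}$ with probability $w(xy)/\hd(x)$. Given the pointers, the expectation of $\phi(G^{1o})$ is the value of $\hphi$ on the set of pointer edges.

The directed cycles of pointers are exactly the cycles of $R$ with no marked vertex. Conditionally on there being none, the pointers form a copy of $\hT$. Writing $s_C=\prod_{x\in C}(1-q_x^t)$ for a cycle $C$ of $R$, we conclude that
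\[
\Phi(q^t)=\frac1Z\,\E\Big[\phi(G^{1o})\prod_C(1-s_C)\Big],
\qquad\text{where}\qquad
Z=\E\prod_C(1-s_C)=\frac{\tau(\hG)}{\prod_x\hd(x)}.
\]
This gives the limit as $t\to0$. Since $t\frac d{dt}s_C=|C|s_C$, it also gives
\[
t\,\frac d{dt}\Phi(q^t)=-\frac1Z\,\E\Big[\big(\phi(G^{1o})-\Phi(q^t)\big)\sum_C|C|\,s_C\prod_{C'\neq C}(1-s_{C'})\Big].
\]
The last expectation is a sum over pointer configurations with exactly one directed cycle, together with a distinguished pointer $x\to y$ on that cycle. Deleting this pointer is a bijection onto the triples $(F,x,y)$ with $x,y\in A$ and $xy\in E$. Its inverse orients the two components of $F$ towards $x$ and $\rho$, and adds $x\to y$. The configuration corresponding to $(F,x,y)$ has probability $Zm(F)w(xy)$, and given this configuration, $\phi(G^{1o})-\Phi(q^t)$ has mean $\psi(F+xy)$.
\end{proof}

\subsection{Bounding the derivative}

\begin{lemma}\label{lem:four}
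We have $|D(q)|\leq4\Tr(K\Gamma)$. Consequently,
\[
|\Phi(q)-\E\phi(G^{1o})|\leq-4\log\det(I-K).
\]
\end{lemma}
\begin{proof}
Note that $\sum_{x,y\in A}w(xy)=\langle\one_A,K\one_A\rangle$. By Lemma~\ref{lem:two}(a), replacing $\psi(F+xy)$ by $\psi(F)$ changes $D(q)$ by at most $\Tr(K\Gamma)$. Since $K=K^2+(I-K)K$, the resulting sum is
\[
\sum_Fm(F)\psi(F)\langle\one_A,K^2\one_A\rangle+\sum_Fm(F)\psi(F)\,\cE(\one_A,K\one_A).
\]
By Lemma~\ref{lem:two}(b), the first term has absolute value at most $\Tr(K^2\Gamma)$. By Lemma~\ref{lem:two}(c), the second term equals
\[
\sum_Fm(F)\sum_{x\in A,\,y\notin A}w(xy)\big(K\one_A(x)-K\one_A(y)\big)\big(\psi(F)-\psi(F+xy)\big).
\]
Its absolute value is therefore at most
\[
\sum_Fm(F)\sum_{x\in A}\sum_{y\in V\cup\{\rho\}}w(xy)\big(K\one_A(x)+K\one_A(y)\big)
=\sum_Fm(F)\langle\one_A,(K+K^2)\one_A\rangle,
\]
which is $\Tr(K\Gamma)+\Tr(K^2\Gamma)$. As $K\Gamma=K+K^2\Gamma$ and $\Tr K=0$, these two traces are equal. This proves the first claim.

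Replacing $q$ by $q^t$ replaces $K$ by $tK$. So Lemma~\ref{lem:derivative} gives
\[
|\Phi(q)-\E\phi(G^{1o})|\leq4\int_0^1\Tr\big(K(I-tK)^{-1}\big)\,dt=-4\log\det(I-K).\qedhere
\]
\end{proof}

\subsection{Comparison with the spanning tree}

\begin{lemma}\label{lem:roots}
We have $|\Phi(q)-\E\phi(T)|\leq2\Tr(Q\Gamma)-1$ and $\Tr(Q\Gamma)\leq\sum_xq_x+\sigma$.
\end{lemma}
\begin{proof}
Given $U$, the set $\hT\cap E$ is the random forest of $G$ rooted at $U$. Its subspace is contained in that of $T$ and has codimension $|U|-1$. By Lemma~\ref{lem:Lyons}, $|\E\phi(\hT\cap E)-\E\phi(T)|\leq\E|U|-1$. Also $|\hphi(\hT)-\phi(\hT\cap E)|\leq|U|$. By~\eqref{eq:cut} and~\eqref{eq:onepoint}, $\E|U|=\Tr(Q\Gamma)$, and the first claim follows.

For the second, write $\Gamma=I+K+K^2\Gamma$. We have $\Tr(QK)=0$. Since $K^2\Gamma$ is positive semidefinite,~\eqref{eq:Q} gives $\Tr(QK^2\Gamma)\leq\Tr((I-K)K^2\Gamma)=\Tr K^2\leq\sigma$.
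\end{proof}

Together with~\eqref{eq:duality}, Lemmas~\ref{lem:four} and~\ref{lem:roots} show that for every $q\in(0,1)^V$,
\begin{equation}\label{eq:master}
\cW(G)\leq2\Tr(Q\Gamma)-1-4\log\det(I-K)\leq2\sum_xq_x+2\sigma-4\log\det(I-K).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $q_{v_0}\to1$, and let $q_x\to0$ for $x\neq v_0$. Then $K$ tends to the matrix $P$ with row $v_0$ set to zero. By the matrix-tree theorem, $\det(I-K)\to e^{-\mathcal D}>0$. Thus $\Gamma$ converges, and $\Tr(Q\Gamma)\to1$. Now apply the first inequality in~\eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sigma}]
The lower bound is in Lemma~\ref{lem:lower}. For the upper bound, take all $q_x$ equal in~\eqref{eq:master}, use~\eqref{eq:logdet}, and let the common value increase to $\sigma/n\leq1$.
\end{proof}

\section{Arbitrary weighted graphs -- Proof of Theorem~\ref{thm:general}}\label{sec:general}

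The lower bound is in Lemma~\ref{lem:lower}. For the upper bound, choose $q_x=P^2(x,x)/2$. Then $\sum_xq_x=\sigma/2\leq\kappa$. By~\eqref{eq:master}, it suffices to prove that $-\log\det(I-K)=O(\kappa)$. We do so by showing that eigenvalues of $K$ near $1$ force $R$ to have cycles of many lengths.

Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $K$. For even $\ell\geq2$, let $r_\ell$ be the number of indices $i$ with $1-\mu_i\leq\ell^{-9}$. Let $W=\{x:q_x\leq\ell^{-3}\}$, and let $\Pi$ be multiplication by $\one_W$. If $u$ is a unit vector in the span of the corresponding $r_\ell$ eigenvectors, then by~\eqref{eq:Q},
\[
\|u-\Pi u\|^2\leq\ell^3\langle u,Qu\rangle\leq\ell^{-6}.
\]
Therefore
\[
\langle u,\Pi K\Pi u\rangle\geq\langle u,Ku\rangle-2\|u-\Pi u\|\geq1-\ell^{-9}-2\ell^{-3}\geq1-\ell^{-1}.
\]
By the Courant--Fischer formula, $\Pi K\Pi$ has at least $r_\ell$ eigenvalues that are at least $1-1/\ell$. Since $\ell$ is even and $0\leq K\leq P$ entrywise, Lemma~\ref{lem:walks} gives
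\[
\frac{r_\ell}4\leq\Tr(\Pi K\Pi)^\ell\leq\Tr(P_W)^\ell\leq\ell\kappa_\ell+\frac\sigma\ell.
\]
It follows that $\sum_{\ell\text{ even}}r_\ell/\ell=O(\kappa)$.

Now $\sum_i\mu_i=0$ and $\sum_i\mu_i^2\leq\sigma$. For $-1<\mu\leq1-2^{-9}$, we have $-\log(1-\mu)-\mu=O(\mu^2)$. For $1-2^{-9}<\mu<1$, the number $-\log(1-\mu)$ is at most a constant times the sum of $1/\ell$ over the even $\ell\geq 2$ with $1-\mu\leq\ell^{-9}$. Hence
\[
-\log\det(I-K)=\sum_i\big(-\log(1-\mu_i)-\mu_i\big)=O\Big(\sigma+\sum_{\ell\text{ even}}\frac{r_\ell}\ell\Big)=O(\kappa).
\]
This proves Theorem~\ref{thm:general}.

\section{The sharp constant -- Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{Proof outline}

Let $G$ be as in Theorem~\ref{thm:sharp}. The theorem is trivial for bounded $k$, so assume that $k\geq4$. All entries of $P^j$, $j\geq1$, are at most $1/k$. In particular, $\sigma\leq n/k$.

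In this section all the $q_x$ equal a number $q\in[1/k,1/2]$. Thus $K=(1-q)P$, the matrix $P$ is self-adjoint, and $\Gamma$ has operator norm at most $1/q$. Moreover,
\begin{equation}\label{eq:green}
0\leq(P\Gamma)(x,y)\leq\frac1{kq},\qquad\Tr(K\Gamma)\leq\frac n{kq}.
\end{equation}
For a forest $F$, write $a=P\one_A$, so that $a(x)$ is the proportion of neighbors of $x$ that lie in $A$. By Lemma~\ref{lem:two}(a),
\begin{equation}\label{eq:mass}
\sum_Fm(F)\sum_{x\in A}d(x)a(x)=\Tr(K\Gamma).
\end{equation}
We bound $\Phi'(q)$ in terms of the following functions of $q$:
\begin{align*}
S&=\sum_Fm(F)\sum_{x\in A}d(x)a(x)(1-a(x)),\\
\Lambda&=\sum_Fm(F)\sum_{x\in A,\,y\in V}w(xy)\,|a(x)-a(y)|,\\
X_j&=\sum_Fm(F)\sum_{x\in A}d(x)\,P^j\one_A(x)\,\psi(F+x\rho)\qquad(j=1,2).
\end{align*}

\begin{lemma}\label{lem:split}
We have $|\Phi'(q)|\leq\frac{2S}{1-q}+2\Lambda+|X_2|$.
\end{lemma}
\begin{proof}
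Lemma~\ref{lem:derivative} gives $(1-q)\Phi'(q)=D(q)$. For $x\in A$, the definition of $\hphi$ gives $\psi(F+x\rho)=\sum_yP(x,y)\psi(F+xy)$. Since also $\sum_{y\in V}w(xy)(\one_A(y)-a(x))=0$, we obtain
\[
D(q)-X_1=\sum_Fm(F)\sum_{x\in A,\,y\in V}w(xy)\big(\one_A(y)-a(x)\big)\big(\psi(F+xy)-\psi(F)\big).
\]
Hence $|D(q)-X_1|\leq2S$. Next,
\[
X_1-X_2=\sum_Fm(F)\sum_{x\in A,\,y\in V}w(xy)\big(a(x)-a(y)\big)\psi(F+x\rho).
\]
Replace $\psi(F+x\rho)$ by $\psi(F)$, at a cost of at most $\Lambda$. The terms with $y\in A$ now cancel in pairs. In the remaining terms, replace $\psi(F)$ by $\psi(F+xy)$, again at a cost of at most $\Lambda$. By Lemma~\ref{lem:two}(c) with $M=P$, the result is
\[
-\sum_Fm(F)\sum_{x\in A}w(x\rho)a(x)\psi(F+x\rho)=-\frac q{1-q}X_1.
\]
Thus $\big|\frac{X_1}{1-q}-X_2\big|\leq2\Lambda$, and the lemma follows.
\end{proof}

In Sections~\ref{sec:X} and~\ref{sec:Lambda}, we show that $|X_2|$ and $\Lambda$ have integral $O(n/k)$ over $[1/k,1/2]$. In Section~\ref{sec:S}, we show that the integral of $S/(1-q)$ is at most a sum over closed walks of length at most $\sqrt k$, plus $O(n/k)$. Section~\ref{sec:finish} compares this sum with $\kappa$.

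\subsection{The term $X_2$}\label{sec:X}

\begin{lemma}\label{lem:X}
We have $\int_{1/k}^{1/2}|X_2|\,dq=O(\sigma)$.
\end{lemma}
\begin{proof}
Let $b$ be a unit vector with $Pb=(1-\varepsilon)b$. For an antisymmetric function $\theta$ on the directed edges of $\hG$, put
\[
g_\theta=\sum_{x\in V}\theta(x,p(x))\one_{A_x},\qquad J(\theta)=\E\big[\psi(\hT)\langle b,g_\theta\rangle\big].
\]
Note that $\nabla g_\theta$ agrees with $\theta$ on the edges of $\hT$. The functional $J$ is linear, and it vanishes on gradients by~\eqref{eq:telescope}. We claim that
\begin{equation}\label{eq:J}
|J(\theta)|\leq\|\theta\|\,\langle b,\Gamma b\rangle^{1/2}.
\end{equation}

We use $h_1,\dots,h_n$, $H$ and $H_b$ from the proof of Lemma~\ref{lem:two}. It suffices to prove~\eqref{eq:J} for a unit vector $\theta\perp H$. Let $H_\pm$ be spanned by $H_b$ and the unit vector $(\nabla h_n\pm\theta)/\sqrt2$. For a set $\xi$ of $n$ edges, let $\alpha$ be the determinant of the matrix with columns $\nabla h_1,\dots,\nabla h_n$ and rows indexed by $\xi$. Let $\beta$ be the same determinant with the last column replaced by $\theta$. Then
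\[
\PP^{H_+}(\xi)-\PP^{H_-}(\xi)=\tfrac12(\alpha+\beta)^2-\tfrac12(\alpha-\beta)^2=2\alpha\beta.
\]
If $\xi$ is not a tree, then $\alpha=0$. If it is a tree, then $\beta=\cE(g_\theta,h_n)\alpha$, with $g_\theta$ formed from $\xi$. Since $\alpha^2=\PP(\hT=\xi)$, equation~\eqref{eq:hn} gives
\[
\E^{H_+}\psi-\E^{H_-}\psi=\frac{2J(\theta)}{\langle b,\Gamma b\rangle^{1/2}}.
\]
By Lemma~\ref{lem:Lyons}, both expectations are within $1$ of $\E^{H_b}\psi$. This proves~\eqref{eq:J}.

Now take $\theta(x,\rho)=b(x)$, and let $\theta$ vanish on $E$. Then $\|\theta\|^2=q$ and $\|\theta-\nabla b\|^2=(1-q)\varepsilon$, while $\langle b,\Gamma b\rangle^{-1}=q+(1-q)\varepsilon\geq\frac12\max(q,\varepsilon)$. Applying~\eqref{eq:J} to both $\theta$ and $\theta-\nabla b$, we find that
\[
\Big|\E\Big[\psi(\hT)\sum_{x\in U}b(x)\langle b,\one_{A_x}\rangle\Big]\Big|=|J(\theta)|\leq\sqrt{\frac{2\min(q,\varepsilon)}{\max(q,\varepsilon)}}.
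\]
The integral of the right-hand side against $dq/q$ over $(0,\infty)$ is at most $4\sqrt2$ for every $\varepsilon\geq0$.

Finally, let $(b_i)$ be an orthonormal eigenbasis of $P$, with eigenvalues $\lambda_i$. Since $d(x)=\frac{1-q}qw(x\rho)$, equation~\eqref{eq:cut} gives
\[
X_2=\frac{1-q}q\sum_i\lambda_i^2\;\E\Big[\psi(\hT)\sum_{x\in U}b_i(x)\langle b_i,\one_{A_x}\rangle\Big].
\]
The lemma follows from $\sum_i\lambda_i^2=\sigma$.
\end{proof}

\subsection{The term $\Lambda$}\label{sec:Lambda}

For $x\in V$, let $\PP_x$ and $\E_x$ refer to the random forest of $\hG$ rooted at $\{x,\rho\}$. By~\eqref{eq:onepoint},
\begin{equation}\label{eq:Px}
m(F)w(xy)=\Gamma(x,x)K(x,y)\PP_x(F)\qquad\text{for }x\in A,\ y\in V.
\end{equation}
The walk from $v$ hits $x$ with probability $\Gamma(v,x)/\Gamma(x,x)$. For $z\in W\subset V$, let $\Es_W(z)$ be the probability that the walk from $z$ does not visit $W$ at any positive time. Decomposing according to the last visit to $W$ gives
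\begin{equation}\label{eq:lastexit}
\PP(\text{the walk from $v$ hits }W)=\sum_{z\in W}\Gamma(v,z)\Es_W(z).
\end{equation}

We first estimate the quadratic analogue of $\Lambda$,
\[
\Sigma=\sum_Fm(F)\sum_{x\in A,\,y\in V}w(xy)\big(a(x)-a(y)\big)^2.
\]

\begin{lemma}\label{lem:Sigma}
We have $\Sigma\leq2n/k$ and $\Sigma\leq5nk^{-2}q^{-5/2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:two}(a), $\Sigma\leq2\sum_Fm(F)\cE(a,a)=2\Tr(P(I-K)P\Gamma)=2\sigma$. This gives the first bound.

For the second, put $B=P\Gamma$. Fix $x,y\in V$ and let $g(v)=P(x,v)-P(y,v)$, so that $a(x)-a(y)=\sum_{v\in A}g(v)$. Sample $\PP_x$ by Wilson's algorithm started from a vertex $v$, and let $\gamma$ be the first branch, including its endpoints. Suppose that $\gamma$ ends at $x$, that is, $v\in A$. Given $\gamma$, the probability that a vertex $v'$ lies in $A$ is the probability that the walk from $v'$ hits $\gamma$. So by~\eqref{eq:lastexit},
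\[
\big|\E_x[a(x)-a(y)\mid\gamma]\big|=\Big|\sum_{z\in\gamma}\big(B(x,z)-B(y,z)\big)\Es_\gamma(z)\Big|\leq\sum_{z\in\gamma}|B(x,z)-B(y,z)|.
\]
If $v\in A$ and $z\in\gamma$, then the walk from $v$ hits $z$ and, at that time or later, hits $x$. This has probability at most $\Gamma(v,z)\Gamma(z,x)/\Gamma(x,x)$. Therefore
\begin{align*}
\Gamma(x,x)\,\E_x\big(a(x)-a(y)\big)^2
&=\Gamma(x,x)\sum_vg(v)\,\E_x\big[\one_A(v)(a(x)-a(y))\big]\\
&\leq\sum_{v,z}|g(v)|\,\Gamma(v,z)\Gamma(z,x)\,|B(x,z)-B(y,z)|.
\end{align*}
By~\eqref{eq:green}, $\sum_v|g(v)|\Gamma(v,z)\leq B(x,z)+B(y,z)\leq2/(kq)$. With~\eqref{eq:Px}, we get
\begin{equation}\label{eq:Sigma}
\Sigma\leq\frac2{kq}\sum_{x,y,z\in V}\Gamma(z,x)K(x,y)\,|B(x,z)-B(y,z)|.
\end{equation}

We have $\Gamma\leq I+B$ entrywise. The contribution of $I$ to the sum in~\eqref{eq:Sigma} is at most $n/(kq)$. For the contribution of $B$, put $f_z=B(\cdot,z)/\hd(z)^{1/2}$. These functions are the images under $B$ of an orthonormal basis. Using $\hd(z)B(z,x)=\hd(x)B(x,z)$ and the Cauchy--Schwarz inequality, this contribution is
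\begin{align*}
\sum_{x,y,z\in V}w(xy)f_z(x)\,|f_z(x)-f_z(y)|
&\leq\Big(\sum_z\langle f_z,f_z\rangle\Big)^{1/2}\Big(2\sum_z\cE(f_z,f_z)\Big)^{1/2}\\
&=\big(2\Tr(P^2\Gamma^2)\Tr(P^2\Gamma)\big)^{1/2}\leq\sqrt2\,\sigma q^{-3/2}.
\end{align*}
Substituting these two estimates into~\eqref{eq:Sigma} gives the second bound.
\end{proof}

Next we show that few vertices carry a tall subtree. For an integer $\ell\geq1$, let $N_\ell$ be the number of vertices $x\in V$ that have a descendant at distance $\ell$ in $\hT$.

\begin{lemma}\label{lem:height}
We have $\E N_\ell\leq\frac{2n}\ell+\frac{2n\ell}{kq}$.
\end{lemma}
\begin{proof}
Generate $\hT$ from stacks, and let $R_0(x)\in V\cup\{\rho\}$ be the top entry of the stack at $x$. These entries are independent. Starting Wilson's algorithm from $x$ shows that $p(x)=R_0(x)$ unless the walk from $x$ returns to $x$. Hence $\PP(p(x)\neq R_0(x))\leq\Gamma(x,x)-1\leq1/(kq)$.

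Call $x\in V$ \emph{tall} if there are distinct vertices $x_0,\dots,x_\ell=x$ with $R_0(x_i)=x_{i+1}$ for $i<\ell$. A vertex counted by $N_\ell$ is either tall, or one of the first $\ell$ proper ancestors of a vertex at which $p$ and $R_0$ differ. The expected number of vertices of the second kind is at most $n\ell/(kq)$.

To decide whether $x$ is tall, run a breadth-first search backwards from $x$. We process the discovered vertices of depth less than $\ell$ one at a time. Processing $z$ means discovering all new vertices $y$ with $R_0(y)=z$. Each vertex is processed in the searches of at most $\ell$ vertices $x$. So at most $n\ell/(kq)$ of the $n$ searches take more than $kq$ steps.

Consider one of the first $\lfloor kq\rfloor$ steps of a search, in which $z$ is processed, and let $W$ be the set of vertices processed earlier. Then $P(y,W)+P(y,z)\leq q$ for every $y$, where $P(y,W)=\sum_{v\in W}P(y,v)$. Given the past, the undiscovered vertices $y$ are discovered in this step independently, with probabilities
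\[
\frac{(1-q)P(y,z)}{1-(1-q)P(y,W)}\leq\frac{P(y,z)}{1+P(y,z)}\leq1-e^{-P(y,z)}.
\]
Thus the search, stopped after $\lfloor kq\rfloor$ steps, is dominated by a multitype branching process in which an individual of type $z$ has an independent Poisson$(P(y,z))$ number of children of each type $y$.

Let $\pi_j(x)$ be the probability that this process, started from type $x$, reaches generation $j$, and let $\bar\pi_j=\frac1n\sum_x\pi_j(x)$. Then $\pi_{j+1}(x)=1-\exp(-\sum_y\pi_j(y)P(y,x))$. The rows of $P$ sum to $1$, so Jensen's inequality gives
\[
\bar\pi_{j+1}\leq1-e^{-\bar\pi_j}\leq\frac{2\bar\pi_j}{2+\bar\pi_j}.
\]
By induction, $\bar\pi_\ell\leq2/(\ell+2)$. The expected number of tall vertices is therefore at most $2n/\ell+n\ell/(kq)$.
\end{proof}

\begin{lemma}\label{lem:Lambda}
We have $\int_{1/k}^{1/2}\Lambda\,dq=O(n/k)$.
\end{lemma}
\begin{proof}
Fix an integer $1\leq\ell\leq2\sqrt{kq}$. Give each pair $(F,x)$ with $x\in A$ the mass $m(F)d(x)$. By~\eqref{eq:green} and~\eqref{eq:mass}, the pairs with $a(x)>1/2$ have total mass at most $2n/(kq)$. If $a(x)\leq1/2$, then
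\[
m(F)d(x)\leq2m(F)\sum_{y\notin A}w(xy)=2\,\PP\big(\hT-xp(x)=F\big).
\]
Call a pair \emph{low} if $a(x)\leq1/2$ and every vertex of $A$ is at distance less than $\ell$ from $x$ in $F$. We have $|a(x)-a(y)|\leq|A|/k$, and each vertex of $\hT$ has at most $\ell$ ancestors at distance less than $\ell$, counting itself. So the low pairs contribute at most $2n\ell/k$ to $\Lambda$.

By Lemma~\ref{lem:height}, the other pairs have total mass at most $2\E N_\ell+2n/(kq)=O(n/\ell)$. Applying the Cauchy--Schwarz inequality to them, we obtain
\[
\Lambda=O\bigg(\frac{n\ell}k+\sqrt{\frac{n\Sigma}\ell}\bigg).
\]
For $q\geq k^{-3/8}$, we may take $\ell=\lceil q^{-5/6}\rceil$. The second bound of Lemma~\ref{lem:Sigma} then gives $\Lambda=O(nk^{-1}q^{-5/6})$, whose integral is $O(n/k)$. For $q<k^{-3/8}$, take $\ell=\lceil\sqrt{kq}\,\rceil$. The first bound of Lemma~\ref{lem:Sigma} gives
\[
\Lambda=O\big(nk^{-1/2}q^{1/2}+nk^{-3/4}q^{-1/4}\big).
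\]
The integral of this over $(0,k^{-3/8})$ is $O(nk^{-17/16}+nk^{-33/32})$.
\end{proof}

\subsection{The main term $S$}\label{sec:S}

By~\eqref{eq:mass}, $S\leq\Tr(K\Gamma)$. This is enough for $q\geq k^{-1/2}$, but using it down to $q=1/k$ would double the leading constant. For small $q$ we show instead that the walk rarely escapes from a long cycle. The use of~\eqref{eq:lastexit} to bound escape probabilities is a classical device; see Lawler~\cite{Lawler}.

\begin{lemma}\label{lem:S}
We have $S\leq nk^{-1/2}+2nk^{-3/4}q^{-1/2}$.
\end{lemma}
\begin{proof}
Write
\[
S=\sum_Fm(F)\sum_{x,y\in A}w(xy)\sum_{z\in V\setminus A}P(x,z).
\]
A triple $(F,x,y)$ in this sum with $xy\in E$ determines a directed cycle $C$, formed by the path from $y$ to $x$ in $F$ and the step $x\to y$. Since $w(xy)P(x,z)=w(xz)P(x,y)$, equation~\eqref{eq:cut} shows that the triples with $|C|\leq\sqrt k$ contribute at most $1/k$ times the expected number of pairs $(x,y)$ in which $x$ is a proper ancestor of $y$ within distance $\sqrt k$. This is at most $nk^{-1/2}$.

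Now fix a directed cycle $C$ and a step $x\to y$ on it. The forests $F$ that produce $(C,x)$ are exactly the unions of the path from $y$ to $x$ along $C$ with a forest rooted at $C\cup\{\rho\}$. So the sum of $m(F)w(xy)$ over them is a number $\nu(C)$ that does not depend on $x$. By~\eqref{eq:green} and~\eqref{eq:mass},
\begin{equation}\label{eq:nu}
\sum_C|C|\,\nu(C)=\Tr(K\Gamma)\leq\frac n{kq}.
\end{equation}
By Wilson's algorithm, the weighted proportion of these forests with $z\notin A$ is the probability that the walk from $z$ avoids $C$. If $s$ is the average of this probability over $z\sim P(x,\cdot)$, then $\Es_C(x)=q+(1-q)s\geq s$. Thus $(C,x)$ contributes at most $\nu(C)\Es_C(x)$ to $S$.

Let $\eta=k^{-3/4}q^{-1/2}$ and $W_x=\{v\in V:\Gamma(v,x)\leq\eta\}$. Call $(C,x)$ \emph{bad} if $C$ meets $W_x$, and \emph{good} otherwise. By~\eqref{eq:Px}, for each $x$,
\[
\sum_{C\,:\,(C,x)\text{ bad}}\nu(C)=\Gamma(x,x)\sum_yK(x,y)\,\PP_x(\text{the branch from $y$ meets $W_x$ and ends at }x)\leq\eta.
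\]
Indeed, the event requires the walk from $y$ to hit $x$ at or after its first visit to $W_x$, and from any vertex of $W_x$ the probability of hitting $x$ is at most $\eta/\Gamma(x,x)$. So the bad pairs contribute at most $n\eta$.

For the good pairs, fix $C$ and any $v\in C$. By~\eqref{eq:lastexit},
\[
1=\sum_{x\in C}\Gamma(v,x)\Es_C(x)\geq\eta\sum_{x\,:\,(C,x)\text{ good}}\Es_C(x).
\]
By~\eqref{eq:nu}, the good pairs with $|C|>\sqrt k$ therefore contribute at most
\[
\frac1\eta\sum_{|C|>\sqrt k}\nu(C)\leq\frac n{\eta\,k^{3/2}q}=n\eta.\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:sharp}}\label{sec:finish}

Let $q_0=k^{-1/2}$ and
\[
L=\sum_{2\leq\ell\leq\sqrt k}\frac{\Tr P^\ell}\ell.
\]
By Lemma~\ref{lem:S}, $\int_{1/k}^{q_0}S\,dq\leq5n/k$. On the remaining interval, $S\leq\Tr(K\Gamma)$ gives
\[
\int_{q_0}^{1/2}\frac S{1-q}\,dq\leq\sum_{\ell\geq2}\frac{(1-q_0)^\ell}\ell\Tr P^\ell\leq L+\frac\sigma{q_0\sqrt k}=L+\sigma.
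\]
Lemmas~\ref{lem:split}, \ref{lem:X} and~\ref{lem:Lambda} now yield $|\Phi(1/2)-\Phi(1/k)|\leq2L+O(n/k)$. At the two endpoints, Lemma~\ref{lem:roots}, Lemma~\ref{lem:four} and~\eqref{eq:logdet} give
\[
|\Phi(1/k)-\E\phi(T)|\leq\frac{4n}k,\qquad|\Phi(1/2)-\E\phi(G^{1o})|\leq4\sigma\log2.
\]
These estimates are uniform in $\phi$. By~\eqref{eq:duality} and Lemma~\ref{lem:lower},
\[
2\kappa-O(n/k)\leq\cW(G)\leq2L+O(n/k).
\]
Lemma~\ref{lem:walks} with $W=V$ shows that
\[
L\leq\kappa+\sum_{\ell\leq\sqrt k}\frac{\ell n}{2k^2}\leq\kappa+\frac nk,
\]
so $\cW(G)=2\kappa+O(n/k)$. Since $\Tr P^\ell\leq n/k$, we also have $L\leq\frac n{2k}\log k$, and hence $\cW(G)\leq\frac nk(\log k+O(1))$.

It remains to construct the extremal graphs. Split the $n$ vertices into $\lfloor n/(k+1)\rfloor$ cliques, each of size at least $k+1$. Arrange them in a row and join consecutive cliques by pairwise disjoint single edges. In a clique of size $h$, every vertex has degree at most $h$. So the expected number of cycles of $R$ inside this clique is at least
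\[
\sum_{2\leq\ell\leq\sqrt k}\frac{h(h-1)\cdots(h-\ell+1)}{\ell\,h^\ell}\geq\sum_{2\leq\ell\leq\sqrt k}\Big(\frac1\ell-\frac\ell{2h}\Big)=\frac12\log k-O(1).
\]
Summing over the cliques and applying Lemma~\ref{lem:lower} gives $\cW(G)\geq\lfloor\frac n{k+1}\rfloor\log k-O(n/k)$. \qed

\end{document}
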